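\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\D}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of non-convergence in a nonlocal gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park and Pego showed that bounded solutions of the mass-conserving gradient flow
$\D_t u=-f(u)+\int f(u)$ can fail to converge as $t\to\infty$, even for $f(u)=u^3-u$ and smooth initial data.
We give a short proof of their theorem, based on one identity for ratios of differences of solution values.
The argument needs neither phase transition times nor contraction rates in the stable phases.
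It applies to a larger class of data and gives an explicit lower bound for the size of the oscillation.
We also recover their statements on transition times and their theorem for piecewise-linear $f$.
\end{abstract}

\section{Introduction}

On a probability space $(\Omega,\mathcal F,\nu)$, consider bounded solutions of the equation
\begin{equation}\label{eq:main}
 \D_t u(x,t)=-f(u(x,t))+\bar f(t),
 \qquad
 \bar f(t)=\int_\Omega f(u(y,t))\,d\nu(y).
\end{equation}
The mean of $u$ does not change in time. If $F'=f$, then \eqref{eq:main} is formally the $L^2$ gradient flow of
$\int_\Omega F(u)\,d\nu$ among functions with a given mean. When $f$ is not monotone there are continua of equilibria,
so dissipation of energy leaves open whether a solution settles on one of them.

Park and Pego \cite{PP} proved that it need not. They constructed non-convergent solutions for a piecewise-linear
$f$ \cite[Theorem~2]{PP} and, by a considerably longer argument, for the cubic $f(u)=u^3-u$ \cite[Theorem~3]{PP}.
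The cubic examples show that analyticity of $f$ and smoothness of the data do not force convergence.

The purpose of this paper is to give a simple proof of non-convergence in the cubic case.
Our Theorem~\ref{t:cubic} covers all the data in \cite[Theorem~3]{PP}.
For non-convergence it drops one of the two decay hypotheses made there and weakens the other.
It also shows that on a set of measure $\frac13$,
\[
 \liminf_{t\to\infty}u(x,t)\le-\tfrac14
 \qquad\text{and}\qquad
 \limsup_{t\to\infty}u(x,t)\ge\tfrac14 .
\]

\subsection{Related works}

Equation \eqref{eq:main} describes quasistatic motions of a viscoelastic bar \cite{BS}.
It is also the mass-conserving Allen--Cahn equation of Rubinstein and Sternberg \cite{RS} with the diffusion removed.
Pego \cite{Pego} proved convergence of solutions that take finitely many values, and a second proof appears in \cite{PP}.
Hilhorst, Matano, Nguyen and Weber \cite{HMNW} proved convergence for bistable $f$ when every level set of the data is null.

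Ball and \c Seng\"ul \cite{BS} obtained convergence under a weakened form of a nondegeneracy condition due to
Andrews and Ball \cite{AB}. For $f(u)=u^3-u$ their result covers solutions with nonzero mean.
The general question, which they left open, is the one answered in \cite{PP}.
We know of no proof of non-convergence other than the one given there.

\subsection{Discussion and plan}

The initial data we use are those of Park and Pego. The solution has a left, a middle and a right value, $u_l<u_m<u_r$,
and infinitely many small portions of mass start near $u_m$ and leave it in alternating directions.
We also take from \cite{PP} the phase ratio $R=(u_r-u_m)/(u_m-u_l)$ and its evolution equation.

The difficulty is to control the effect on $R$ of portions that have left $u_m$ but still lag behind $u_l$ or $u_r$.
In \cite[\S\S5.4--5.5]{PP} this takes several stages. The transition times are ordered and estimated,
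and $u_m$, $\bar f$, $u_l$, $u_r$ are kept at quantified distances from their critical levels.
These bounds give slowly degenerating contraction rates in the stable phases,
which make the lag small on suitably placed time windows.

Our observation is that the lag never has to be shown small at any particular time.
The identity that governs $R$ holds for any three values of the solution.
Applied to $u_m$, $u(x,t)$ and $u_r$, it bounds the lag $u_r-u(x,t)$ by a time derivative, and so bounds its integral over all time.
A single integration of the equation for $\log R$ then finishes the proof.
Differentiating such ratios is a classical device for scalar polynomial equations,
the best known instance being the cross-ratio of solutions of a Riccati equation.

Section~\ref{s:basic} contains the elementary bounds and describes the data.
Non-convergence for the cubic is proved in Section~\ref{s:cubic}, and that proof uses nothing from later sections.
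The last two sections are included so that every assertion of \cite[Theorems~2 and~3]{PP} is proved here.
Section~\ref{s:order} orders the transition times for both nonlinearities at once,
and Section~\ref{s:PL} treats piecewise-linear $f$.
The arguments in these two sections are condensed from \cite{PP}, with details on the $\omega$-limit set added.

\section{Basic properties of solutions}\label{s:basic}

\subsection{Invariance and separation}

We consider two nonlinearities, each with three associated constants:
\[
\begin{array}{lllll}
 \text{(C)} & f(z)=z^3-z, & \hat a=\frac1{\sqrt3}, & b=\frac2{\sqrt3}, & \hat\mu=\frac13;\\[6pt]
 \text{(PL)} & f(z)=\begin{cases}-z,&|z|\le\frac12,\\ z-\sgn z,&|z|\ge\frac12,\end{cases}
 & \hat a=\frac12, & b=\frac32, & \hat\mu=\frac14 .
\end{array}
\]
In both cases $f$ is odd. On $[-b,b]$ it satisfies $|f|\le f(b)=f(-\hat a)$, and its difference quotients lie in $[-1,3]$.
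Solutions take values in the Banach space of bounded measurable functions with the supremum norm,
so \eqref{eq:main} holds at every $x$.

\begin{lemma}\label{l:basic}
Suppose $|u(\cdot,0)|\le b$. Then the solution of \eqref{eq:main} is global, has constant mean, and satisfies $|u|\le b$. Moreover:
\begin{itemize}
\item[(i)] Once $u(x,t)$ lies in $[\hat a,b]$, or in $[-b,-\hat a]$, it stays in that interval.
\item[(ii)] If $u(x,0)-u(y,0)=d\ge0$, then $de^{-3t}\le u(x,t)-u(y,t)\le de^{t}$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $f$ outside $[-b,b]$ by the constants $f(\pm b)$. Picard iteration gives a global solution,
and $|\bar f|\le f(b)$. For the scalar equation $\dot z=-f(z)+\bar f(t)$, the constants $-b$ and $\hat a$ are therefore
subsolutions, while $b$ and $-\hat a$ are supersolutions. This gives (i) and $|u|\le b$, so $u$ solves the original equation.
Integrating \eqref{eq:main} shows that the mean is constant.
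Finally, $w=u(x,\cdot)-u(y,\cdot)$ vanishes identically or never, and in the second case $\dot w/w\in[-3,1]$.
\end{proof}

\subsection{Initial data}\label{ss:data}

Let $\Omega$ be partitioned into measurable sets $\Omega_l,\Omega_m,\Omega_r,\Omega_0,\Omega_1,\dots$, and put
\[
 \Omega_-=\Omega_l\cup\bigcup_{j\text{ odd}}\Omega_j,
 \qquad
 \Omega_+=\Omega_r\cup\bigcup_{j\text{ even}}\Omega_j .
\]
For each $j\ge0$ fix a measurable subset $\Omega_j'\subset\Omega_j$. We assume that
\begin{equation}\label{eq:measures}
 \nu(\Omega_\pm)=\hat\mu,
 \qquad \nu(\Omega_j)=\mu_j=\mu_0\eta^j,
 \qquad \nu(\Omega_j')=(1-\theta)\mu_j,
\end{equation}
where $\mu_0,\eta>0$ and $\theta\ge0$. Given a positive decreasing sequence $(\alpha_j)$, let $v_0$ be a measurable function
equal to $-1,0,1$ on $\Omega_l,\Omega_m,\Omega_r$ respectively, such that
\[
 \alpha_j\le(-1)^jv_0\le1\quad\text{on }\Omega_j,
 \qquad
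 (-1)^jv_0=\alpha_j\quad\text{on }\Omega_j' .
\]
The initial data are $u(\cdot,0)=v_0+c$, where $c=-\int_\Omega v_0\,d\nu$.
Throughout, the parameters are restricted as in \cite{PP}:
\[
\begin{array}{lllll}
 \text{(C)} & \eta\le\frac18, & \mu_0\le\frac1{10}, & \alpha_0\le\frac12, & \theta\le\eta^2;\\[4pt]
 \text{(PL)} & \eta<1, & \mu_0\le\frac{1-\eta}4, & \alpha_0<\frac14, & \theta=0,\ \ \Omega_j'=\Omega_j .
\end{array}
\]

We check where the initial values lie. Since $\nu(\Omega_+)=\nu(\Omega_-)$, we have $c=\sum_j(-1)^jc_j$ with
$c_j=\int_{\Omega_j}(1-|v_0|)\,d\nu$.
In case (C), $\frac14\mu_j\le c_j\le(1-\alpha_j)\mu_j$, so the $c_j$ decrease and $0<c<\frac1{10}(1-\alpha_0)$.
In case (PL), $c=\frac{\mu_0}{1+\eta}-\sum_j(-1)^j\alpha_j\mu_j$ and the sum lies in $(0,\frac14\mu_0)$, so $0<c<\frac14$.
In either case,
\[
 -b<-1+c<-\hat a,\qquad \alpha_0+c<\hat a,\qquad \hat a<1+c<b .
\]

Thus Lemma~\ref{l:basic} applies. At each time $u$ is constant on each of $\Omega_l,\Omega_m,\Omega_r,\Omega_j'$,
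and we call its values there $u_l,u_m,u_r,u_j$. For all $t\ge0$ we have $\int_\Omega u\,d\nu=0$ and
\begin{equation}\label{eq:order}
 u_l\le u<u_m\ \text{ on }\Omega_-,
 \qquad u_m<u\le u_r\ \text{ on }\Omega_+,
 \qquad -u_l,\,u_r\in[\hat a,b].
\end{equation}
The values $u_m$ and $u_j$ start in the unstable phase $(-\hat a,\hat a)$. Their \emph{transition times} are
\[
 \tau_j=\inf\{t\ge0:|u_j(t)|\ge\hat a\}\in(0,\infty],\qquad j=m,0,1,2,\dots
\]

\section{Non-convergence for the cubic nonlinearity}\label{s:cubic}

\subsection{Heuristics and main result}

Put $\ell_j=\log(1/\alpha_j)$. The value $u_k$ stays near $u_m$ until about time $\ell_k$ at least.
While it does, it pushes $\log R$ at a rate of order $\mu_k$, upward if $k$ is odd and downward if $k$ is even.
The later sets $\Omega_j$ have too little mass to resist this push.
We will see that an earlier one can undo only an amount of order $\mu_j\ell_j$ in all of time.
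So if $\mu_k\ell_k$ is much larger than its predecessors, each $\Omega_k$ prevails in its turn.

\begin{theorem}[Non-convergence for cubic $f$]\label{t:cubic}
In case {\rm(C)}, let $u$ be the solution with the data of Section~\ref{ss:data}.
\begin{itemize}
\item[(i)] Suppose that
\begin{equation}\label{c:PP}
 \alpha_j\le\mu_j\left(\frac{\alpha_{j-1}}2\right)^{1/\mu_j}\quad\text{for all }j\ge1 .
\end{equation}
Then $\tau_m=\infty$, and for all $j\ge0$ we have $\tau_j<\tau_{j+1}$ and $e^{\tau_j}\le(\alpha_j/2)^{-1/\mu_{j+1}}$.
\item[(ii)] Suppose that \eqref{c:PP} holds, or only that
\begin{equation}\label{c:weak}
 \ell_j/\ell_{j-1}\to\infty\quad\text{as }j\to\infty .
\end{equation}
Then
\[
 \liminf_{t\to\infty}u_m(t)\le-\tfrac14
 \qquad\text{and}\qquad
 \limsup_{t\to\infty}u_m(t)\ge\tfrac14 .
\]
In particular, as $t\to\infty$, $u(\cdot,t)$ has no limit in measure, and so none in any $L^p$.
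\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{c:PP} gives $\ell_j/\ell_{j-1}\ge1/\mu_j$, so it implies \eqref{c:weak}.
The sequence $\alpha_j=2^{-(j+1)!}$ satisfies \eqref{c:weak} but not \eqref{c:PP}.
In \cite[Theorem~3]{PP}, non-convergence is proved under \eqref{c:PP} together with the condition
\[
 \alpha_j\le\frac1{24}\left(\frac{\alpha_{j-1}}2\right)^{1/\mu_j}\left(\frac{\mu_{j+1}}{18}\right)^{6/\mu_{j+1}}
 \quad\text{for large }j,
\]
and for data that also satisfy $|v_0|\le\alpha_{j-2}$ on $\Omega_j$ when $j\ge2$.
Hence Theorem~\ref{t:cubic} contains that result, including the $C^\infty$ examples of \cite[\S5.3]{PP}.
\end{remark}

We now prove part (ii). Part (i) is independent of it and is proved in Section~\ref{s:order}.

\subsection{Evolution of ratios}

For $x\notin\Omega_m$, equation \eqref{eq:main} gives $\D_t\log|u-u_m|=1-u^2-uu_m-u_m^2$.
Subtracting the same formula with $u_r$ in place of $u$, we obtain
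\begin{equation}\label{eq:ratio}
 \D_t\log\frac{|u-u_m|}{u_r-u_m}=(u_r-u)(u+u_m+u_r).
\end{equation}
We use this identity twice. First take $x\in\Omega_l$, where the ratio is the reciprocal of
\[
 R=\frac{u_r-u_m}{u_m-u_l}.
\]
Thus $\frac{d}{dt}\log R=-(u_r-u_l)(u_l+u_m+u_r)$.
Since $u$ has mean zero and $\Omega_-,\Omega_m,\Omega_+$ each have measure $\frac13$, this can be written as
\begin{equation}\label{eq:R}
 \frac{d}{dt}\log R
 =3(u_r-u_l)\left(\int_{\Omega_-}(u-u_l)\,d\nu-\int_{\Omega_+}(u_r-u)\,d\nu\right).
\end{equation}
Both integrands are nonnegative by \eqref{eq:order}. Taking $x\in\Omega_+$ in \eqref{eq:ratio} controls the second one.

\begin{lemma}[Total lag]\label{l:lag}
Suppose $u_m(t)\ge-\frac14$ for all $t\ge t_0$. Then for $j$ even and $x\in\Omega_j$,
\[
 \int_{t_0}^\infty\bigl(u_r(t)-u(x,t)\bigr)\,dt\le20(\ell_j+4t_0).
\]
\end{lemma}

\begin{proof}
For $t\ge t_0$ we have $u+u_m+u_r\ge2u_m+\hat a\ge\hat a-\frac12>\frac1{20}$.
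The ratio in \eqref{eq:ratio} never exceeds $1$, and at time $t_0$ it is at least $\alpha_je^{-4t_0}$ by Lemma~\ref{l:basic}(ii).
Integrating \eqref{eq:ratio} gives the claim.
\end{proof}

\subsection{Proof of non-convergence}

\begin{proof}[Proof of Theorem~\ref{t:cubic} part (ii)]
1. Suppose, for contradiction, that $u_m(t)\ge-\frac14$ for all $t\ge t_0$. For such $t$, \eqref{eq:order} gives
\begin{equation}\label{eq:crude}
 u_m-u_l\ge\hat a-\tfrac14>\tfrac3{10},
 \qquad u_r-u_m\le b+\tfrac14<\tfrac32,
 \qquad 1\le u_r-u_l\le3 .
\end{equation}
In particular $R\le5$.

2. Let $k$ be odd and so large that $\ell_k-3>t_0$, and let $t\in[t_0,\ell_k-3]$.
By Lemma~\ref{l:basic}(ii) we have $u_m-u_k\le\alpha_ke^t\le e^{-3}<\frac1{20}$, and hence $u_k-u_l\ge\frac14$.
Keeping only the contribution of $\Omega_k'$ to the integral over $\Omega_-$, we find
\[
 \int_{\Omega_-}(u-u_l)\,d\nu-\sum_{\text{even }j>k}\int_{\Omega_j}(u_r-u)\,d\nu
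 \ \ge\ \left(\frac{1-\theta}4-\frac32\,\frac{\eta}{1-\eta^2}\right)\mu_k
 \ \ge\ \left(\frac{63}{256}-\frac4{21}\right)\mu_k
 \ \ge\ \frac{\mu_k}{20}.
\]
As $u_r-u$ vanishes on $\Omega_r$, it follows from \eqref{eq:R} and \eqref{eq:crude} that
\[
 \frac{d}{dt}\log R\ \ge\ \frac3{20}\mu_k-9\sum_{\text{even }j<k}\int_{\Omega_j}(u_r-u)\,d\nu .
\]

3. Integrate over $[t_0,\ell_k-3]$, and use Lemma~\ref{l:lag} and $R\le5$. The result is
\[
 \frac3{20}\mu_k(\ell_k-3-t_0)\ \le\ \log\frac5{R(t_0)}+180\sum_{j<k}\mu_j(\ell_j+4t_0).
\]
So there is a constant $C$ such that, for all large odd $k$,
\[
 \mu_k\ell_k\le C\Bigl(1+\sum_{j<k}\mu_j\ell_j\Bigr).
\]
But the quotient of consecutive terms of $(\mu_j\ell_j)$ is $\eta\ell_j/\ell_{j-1}$, which tends to infinity by \eqref{c:weak}.
The right side is therefore $o(\mu_k\ell_k)$, a contradiction. Hence $\liminf u_m\le-\frac14$.

4. Since $f$ is odd, $-u$ also solves \eqref{eq:main}.
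The argument above, including Lemma~\ref{l:lag}, applies to $-u$ once we exchange $l$ with $r$, $\Omega_-$ with $\Omega_+$,
and odd with even. It gives $\limsup u_m\ge\frac14$.
Since $\nu(\Omega_m)=\frac13$, the solution has no limit in measure.
\end{proof}

\section{Ordering of the transition times}\label{s:order}

In this section we treat cases (C) and (PL) together.

\begin{lemma}[Confinement of $u_m$]\label{l:gap}
We have $|u_m(t)|<\hat a$ for all $t\ge0$, so $\tau_m=\infty$. Moreover, for each $j\ge0$,
\[
 \hat a+(-1)^ju_m(t)\ge\mu_j\quad\text{whenever }t\le\tau_j .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the measure of $\Omega_m\cup(\Omega_+\setminus\Omega_r)$.
In both cases $(1-\hat\mu)\hat a=\hat\mu b$. Using \eqref{eq:order} and the fact that $u$ has mean zero, we get
\[
 \lambda(\hat a-u_m)\ \ge\ \int_{\Omega\setminus\Omega_-}(\hat a-u)\,d\nu\ =\ \int_{\Omega_-}(u+b)\,d\nu .
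\]
The last integrand is nonnegative, and it is positive on $\Omega_1'$ because $u_1>u_l$. Hence $u_m<\hat a$.
If $j$ is odd and $t\le\tau_j$, then $u_j\ge-\hat a$, so the last integral is at least $(b-\hat a)(1-\theta)\mu_j$.
Now $\lambda<\frac12<(b-\hat a)(1-\theta)$ in case (C), and $\lambda<1=(b-\hat a)(1-\theta)$ in case (PL).
Thus $\hat a-u_m\ge\mu_j$. The same argument for $-u$ gives $u_m>-\hat a$ and the bound for even $j$.
\end{proof}

Since $(-1)^k(u_k-u_m)>0$, the lemma shows that $u_k$ can leave $(-\hat a,\hat a)$ only through $(-1)^k\hat a$. Therefore
\begin{equation}\label{eq:exit}
 |u_k(\tau_k)-u_m(\tau_k)|=\hat a-(-1)^ku_m(\tau_k)\quad\text{if }\tau_k<\infty .
\end{equation}

\begin{lemma}[Ordering]\label{l:order}
Let $j\ge0$, and put $\gamma=\mu_{j+1}$ in case {\rm(C)} and $\gamma=1$ in case {\rm(PL)}. If
\[
 \alpha_{j+1}\le\mu_j\left(\frac{\alpha_j}{2\hat a}\right)^{1/\gamma},
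\]
then $\tau_j<\tau_{j+1}$ and $e^{\tau_j}<(2\hat a/\alpha_j)^{1/\gamma}$.
\end{lemma}

\begin{proof}
Let $T=\min(\tau_j,\tau_{j+1})$. For $t<T$ we claim that $\frac{d}{dt}\log|u_j-u_m|\ge\gamma$.
In case (PL) this derivative equals $1$. In case (C), Lemma~\ref{l:gap} gives $|u_m|\le\hat a-\mu_{j+1}$, so the derivative is
\[
 1-u_j^2-u_ju_m-u_m^2\ \ge\ 2\hat a(\hat a-|u_m|)\ \ge\ \mu_{j+1}.
\]
Thus $\alpha_je^{\gamma t}\le|u_j-u_m|<2\hat a$ for all finite $t\le T$.
It follows that $T$ is finite and $e^T<(2\hat a/\alpha_j)^{1/\gamma}$. By Lemmas~\ref{l:basic}(ii) and~\ref{l:gap},
\[
 |u_{j+1}(T)-u_m(T)|\le\alpha_{j+1}e^T<\mu_j\le\hat a+(-1)^ju_m(T).
\]
Comparison with \eqref{eq:exit} for $k=j+1$ shows that $T\ne\tau_{j+1}$. Hence $T=\tau_j<\tau_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubic} part (i)]
Lemma~\ref{l:gap} gives $\tau_m=\infty$. Because $\hat a<1$ and $\mu_{j+1}<\mu_j$, condition \eqref{c:PP} implies the hypothesis of
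Lemma~\ref{l:order} for every $j$, and the conclusions of that lemma imply the remaining claims.
\end{proof}

\section{Non-convergence for the piecewise-linear nonlinearity}\label{s:PL}

In case (PL) the mean force $\bar f$ obeys a closed linear equation between transition times, as found in \cite[\S4.2]{PP}.
This determines the $\omega$-limit set exactly. For $|s|<\frac12$, let $\hat u_s$ be the equilibrium
with values $s-1$, $-s$, $s+1$ on $\Omega_-$, $\Omega_m$, $\Omega_+$ respectively, and put
\[
 s_*=\frac12\,\frac{1-\eta}{1+\eta}.
\]

\begin{theorem}[{\cite[Theorem~2]{PP}}]\label{t:PL}
In case {\rm(PL)}, let $u$ be the solution with the data of Section~\ref{ss:data},
and suppose $\alpha_{j+1}\le\alpha_j\mu_j$ for all $j\ge0$.
\begin{itemize}
\item[(i)] We have $\tau_m=\infty$, and $\tau_j<\tau_{j+1}$ for all $j\ge0$.
\item[(ii)] Suppose also that $\alpha_{j+1}\le\alpha_j\mu_j\beta_j^{1/\mu_j}$ for large $j$, where $0<\beta_j\to0$.
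Then $\limsup\bar f=s_*$ and $\liminf\bar f=-s_*$.
The $\omega$-limit set of $u$, in measure or in $L^p$ with $p<\infty$, is $\{\hat u_s:|s|\le s_*\}$.
In particular, $u(\cdot,t)$ has no limit in measure, and so none in any $L^p$.
\end{itemize}
\end{theorem}

\begin{proof}
1. Part (i) follows from Lemmas~\ref{l:gap} and~\ref{l:order}, since $2\hat a=\gamma=1$.
Up to time $\tau_k$ we have $|u_k-u_m|=\alpha_ke^t$. So \eqref{eq:exit} and Lemma~\ref{l:gap} with $j=k+1$ give
$\mu_{k+1}\le\alpha_ke^{\tau_k}<1$. Under the hypothesis of (ii) it follows, for large $k$, that
\begin{equation}\label{eq:long}
 \mu_k(\tau_k-\tau_{k-1})
 \ \ge\ \mu_k\log\frac{\mu_{k+1}\alpha_{k-1}}{\alpha_k}
 \ \ge\ 2\mu_k\log\eta+\eta\log\frac1{\beta_{k-1}}\ \to\ \infty .
\end{equation}

2. Let $\tau_{k-1}<t<\tau_k$, and put $U=\Omega_m\cup\bigcup_{j\ge k}\Omega_j$.
Then $f(u)=-u$ on $U$ and $f(u)=u\mp1$ on $\Omega_\pm\setminus U$. Since $u$ has mean zero,
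\[
 \bar f=-2\int_Uu\,d\nu+\frac{(-1)^k\mu_k}{1+\eta}.
\]
We differentiate, using $\D_tu=u+\bar f$ on $U$ and $\nu(U)=\frac12+\frac{\mu_k}{1-\eta}$, and obtain
\[
 \bar f'=-\frac{2\mu_k}{1-\eta}\left(\bar f+(-1)^ks_*\right).
\]
Thus $\bar f$ is monotone on $[\tau_{k-1},\tau_k]$. As $|\bar f|\le\frac12$, we have $\bar f'\to0$,
and \eqref{eq:long} gives $\bar f(\tau_k)+(-1)^ks_*\to0$.
So the set of limit points of $\bar f(t)$ as $t\to\infty$ is $[-s_*,s_*]$.

3. Fix $x$ and consider the bounded function $h(t)=u(x,t)-\hat u_{\bar f(t)}(x)$ for large $t$.
If $x\in\Omega_\pm$, then eventually $h'=-h-\bar f'$, so $h\to0$.
If $x\in\Omega_m$, then $h'=h+\bar f'$, and boundedness forces
\[
 h(t)=-\int_t^\infty e^{t-s}\bar f'(s)\,ds\to0 .
\]
By dominated convergence, $u(\cdot,t)-\hat u_{\bar f(t)}\to0$ in $L^p$ for every $p<\infty$.
Since $|\hat u_s-\hat u_{s'}|=|s-s'|$ everywhere, step 2 now identifies the $\omega$-limit set.
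\end{proof}

\end{document}
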